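\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\md}{\underline{d}}
\newcommand{\mdeg}{\operatorname{\underline{deg}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PXb}{\overline{P^d_X}}
\newcommand{\sing}{X_{\mathrm{sing}}}
\newcommand{\sep}{X_{\mathrm{sep}}}
\newcommand{\eY}{Y_{\mathrm{exc}}}
\newcommand{\hXS}{\widehat{X}_S}

\begin{document}

\title{A short proof of Caporaso's criterion for N\'eron type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caporaso proved that the compactified degree-$d$ Jacobian of a stable curve $X$ is of N\'eron type if and only if $X$ is weakly $d$-general. We give an elementary proof. Its main step is a bijection between the irreducible components of the compactified Jacobian and the strictly balanced multidegrees on a curve obtained from $X$ by smoothing the separating nodes.
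\end{abstract}

\maketitle

\section{Introduction and background}

Let $X$ be a stable curve of genus $g\geq 2$ and let $d$ be an integer. When $X$ is the special fiber of a family of curves with regular total space and smooth generic fiber, the degree-$d$ Jacobian of the generic fiber has two natural limits. One is the special fiber $N^d_X$ of its N\'eron model, and the other is the compactified Jacobian $\PXb$. If they have the same number of irreducible components, $\PXb$ is said to be of {\it N\'eron type}. In that case $N^d_X$ is the smooth locus of $\PXb$.

Write $X^2$ for a curve obtained from $X$ by smoothing the separating nodes and no others. L. Caporaso proved in \cite[Thm.~2.9]{Ntype} that $\PXb$ is of N\'eron type exactly when $X$ is {\it weakly $d$-general}, that is, when every balanced multidegree of total degree $d$ on $X^2$ is strictly balanced. Her proof attaches a stratum of $\PXb$ to each multidegree class, using the analysis of GIT orbit closures in \cite{cap94}. It then lifts balanced multidegrees from $X^2$ to $X$ by a specialization in the universal compactified Picard scheme.

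M. Melo and F. Viviani obtained a criterion valid for every polarization \cite[Thm.~7.1]{MV}. They compare the compactified Jacobian with the fine compactified Jacobians of E. Esteves, after proving that the latter compactify the N\'eron model. Their condition is interpreted through toric arrangements in \cite{MRV}. For the stack of semistable sheaves, as opposed to its moduli space, the components are counted in \cite{FPV}.

The aim of this note is to prove Caporaso's theorem by a direct count. In Proposition~\ref{count} we show that, for every $X$ and every $d$,
\begin{equation}
\label{formula}
\#\{\text{irreducible components of }\PXb\}=\#B_d(X^2),
\end{equation}
where $B_d(X^2)$ is the set of strictly balanced multidegrees on $X^2$. The reason is that a separating node leaves no choice. Whether it is blown up, and how the degree is divided between its two sides, are both decided by rounding one rational number. Once (\ref{formula}) is known, the criterion (Theorem~\ref{main}) follows from two familiar properties of multidegree classes, which we reprove in a few lines in Lemma~\ref{rep}.

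The proof assumes only the standard descriptions of the two spaces being compared (Facts~\ref{ner} and~\ref{strata}) and the matrix-tree theorem. It involves no orbit closures, no families of curves and no auxiliary compactification, and it needs no prior bound on the number of components of $\PXb$.

Several of the ingredients come from earlier work. The curve $X^2$ and the map $\alpha$ used below are taken from \cite{Ntype}. Testing stability on connected subcurves with connected complement is a standard device, and is the starting point of \cite{FPV}. The rounding is well known for tree-like curves (see for instance \cite{KP}), and so is the fact that in degree $g-1$ all separating nodes must be blown up (see \cite{theta}). The sources of Lemma~\ref{rep} are given just before its statement.

\begin{nota}{\it Notation.}
Curves are projective and nodal, over an algebraically closed field. Throughout, $X$ is a stable curve of genus $g\geq 2$. Its set of nodes is $\sing$, and $\sep$ is the subset of {\it separating} nodes, those whose removal disconnects $X$.

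For $S\subset\sing$, let $X^\nu_S$ be the normalization of $X$ at $S$. Let $\hXS$ be the curve obtained from $X^\nu_S$ by joining the two points over each $n\in S$ with an {\it exceptional component} $E_n\cong\mathbb{P}^1$. Thus $\widehat{X}_\emptyset=X$.

Let $Y=\hXS$, and let $\eY$ be the union of the $E_n$. A subcurve $Z\subset Y$ is a union of irreducible components, and $Z^c$ is the union of the remaining ones. We put
$$
\delta_Z:=\#(Z\cap Z^c),\qquad q_Z:=\frac{d\,\deg_Z\omega_Y}{2g-2}.
$$
The number $q_Z$ is additive over the components of $Z$, with $q_Y=d$ and $q_{E_n}=0$. A {\it tail} is a subcurve with $\delta_Z=1$. Each separating node of $Y$ bounds exactly two tails, which are complementary, and every tail arises in this way.

A multidegree $\md$ assigns an integer to each component of $Y$. The sum of these integers over the components of $Z$ is denoted by $\md_Z$.
\end{nota}

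\begin{nota}{\it Multidegree classes and N\'eron type.}
\label{classes}
Let $C_1,\dots,C_\gamma$ be the components of $X$, and set $k_{ij}=\#(C_i\cap C_j)$ for $i\neq j$. The intersection pairing of two integer combinations $D=\sum a_iC_i$ and $D'=\sum a'_iC_i$ is
\begin{equation}
\label{pairing}
D\cdot D':=-\sum_{i<j}k_{ij}(a_i-a_j)(a'_i-a'_j).
\end{equation}
We identify a subcurve with the sum of its components, so that $Z\cdot Z=-\delta_Z$. Two multidegrees are {\it equivalent} if they differ by $\mdeg D:=(D\cdot C_1,\dots,D\cdot C_\gamma)$ for some $D$. The classes of total degree $d$ form a set $\Delta^d_X$. By the matrix-tree theorem, $\#\Delta^d_X$ is the number of spanning trees of the dual graph of $X$.

A {\it regular smoothing} of $X$ is a flat projective family $f:\mathcal X\to B$ over a smooth connected one-dimensional base, such that $\mathcal X$ is regular, one fiber is $X$, and all the others are smooth. Let $N^d_f\to B$ be the N\'eron model of the degree-$d$ Jacobian of the generic fiber, and let $N^d_X$ be its special fiber.

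\begin{fact}[{\cite[8.1.2]{raynaud}, \cite[Thm.~9.6.1]{BLR}}]
\label{ner}
$N^d_X$ has $\#\Delta^d_X$ irreducible components.
\end{fact}

\begin{defi}[{\cite[Def.~1.4]{Ntype}}]
$\PXb$ is of {\it N\'eron type} if it has as many irreducible components as $N^d_X$.
\end{defi}
\end{nota}

\begin{nota}{\it Weakly $d$-general curves.}
We use the basic inequality in its two-sided form, which combines the usual lower bounds for $Z$ and for $Z^c$.

\begin{defi}
Let $\md$ be a multidegree of total degree $d$ on $Y=\hXS$, having degree $1$ on each exceptional component. It is {\it balanced} if $|\md_Z-q_Z|\leq\delta_Z/2$ for all subcurves $Z$. It is {\it strictly balanced} if all subcurves $Z$ satisfy
\begin{equation}
\label{star}
|\md_Z-q_Z|\leq\frac{\delta_Z}{2},\quad\text{with equality only if }\ Z\cap Z^c\subset\eY.
\tag{$*$}
\end{equation}
The set of strictly balanced multidegrees is denoted by $B_d(Y)$.
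\end{defi}

On a stable curve, (\ref{star}) asks for strict inequality on every nonempty proper subcurve.

Weight each vertex of the dual graph of $X$ by the geometric genus of its component. Contract all the separating edges, adding the weights of the vertices that get identified, and let $X^2$ be any curve with the resulting weighted graph. The degree of the dualizing sheaf at a vertex is $2\cdot\text{weight}-2+\text{valency}$, and these degrees add up when a separating edge is contracted. In particular $X^2$ is stable of genus $g$.

\begin{defi}[{\cite[Def.~1.13]{Ntype}}]
A stable curve is {\it $d$-general} if all its balanced multidegrees of total degree $d$ are strictly balanced. The curve $X$ is {\it weakly $d$-general} if $X^2$ is $d$-general.
\end{defi}
\end{nota}

\section{Counting the components of the compactified Jacobian}

\begin{nota}{\it The strata of $\PXb$.}
The following description comes with the construction of $\PXb$. See \cite[Sections~5 and~6]{cap94} and \cite{OS}, and see \cite{alex} for the agreement of the two constructions.

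\begin{fact}
\label{strata}
The projective scheme $\PXb$ is reduced and has pure dimension $g$. It is the disjoint union of finitely many locally closed strata $P^{\md}_S$, one for each $S\subset\sing$ and each $\md\in B_d(\hXS)$. The stratum $P^{\md}_S$ is isomorphic to the generalized Jacobian of $X^\nu_S$.
\end{fact}

If $X^\nu_S$ has $c$ connected components, then $P^{\md}_S$ is irreducible of dimension $g-\#S+c-1$. This equals $g$ precisely when $S\subset\sep$. Hence the irreducible components of $\PXb$ are indexed by
\begin{equation}
\label{index}
\coprod_{S\subset\sep}B_d(\hXS).
\end{equation}
To compute this set we first discard the redundant inequalities.

\begin{lemma}
\label{test}
Let $\md$ have total degree $d$ on $Y=\hXS$. If {\rm(\ref{star})} holds whenever $Z$ and $Z^c$ are both connected, then it holds for every $Z$.
\end{lemma}

\begin{proof}
Condition (\ref{star}) is the same for $Z$ and $Z^c$. By the triangle inequality, it holds for a subcurve if it holds for each of its connected components. So we may assume that $Z$ is connected, and it is enough to check (\ref{star}) for each connected component $W$ of $Z^c$. Now $W^c$ is the union of $Z$ with the other connected components of $Z^c$, and each of these meets $Z$. Hence $W^c$ is connected and the hypothesis applies to $W$.
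\end{proof}

\begin{prop}
\label{count}
The irreducible components of $\PXb$ are in bijection with $B_d(X^2)$.
\end{prop}

\begin{proof}
Let $S\subset\sep$ and $Y=\hXS$. The separating nodes of $Y$ are those of $\sep\smallsetminus S$, together with the two nodes on each exceptional component. Contracting the corresponding edges gives the weighted graph of $X^2$. Thus every subcurve $W\subset X^2$ has a preimage $Z\subset Y$, with $q_Z=q_W$ and $\delta_Z=\delta_W$. The preimages are the subcurves $Z$ such that $Z\cap Z^c$ contains no separating node; in particular, for them $Z\cap Z^c$ is disjoint from $\eY$. A multidegree $\md$ of total degree $d$ on $Y$ induces one on $X^2$, by the rule $\alpha(\md)_W=\md_Z$.

Suppose that $Z$ and $Z^c$ are connected. If they meet in more than one node, none of these nodes is separating. So $Z$ is either a preimage or a tail. By Lemma~\ref{test}, $\md$ is therefore strictly balanced if and only if
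\begin{enumerate}
\item[(a)] $\alpha(\md)\in B_d(X^2)$, and
\item[(b)] $\md$ satisfies (\ref{star}) on the tails, and has degree $1$ on the exceptional components.
\end{enumerate}

Condition (b) consists of one requirement for each $n\in\sep$. Choose a tail of $X$ at $n$, independently of $S$, and call $q_n$ its value of $q$. Let $T$ be the corresponding tail of $Y$, not including $E_n$ when $n\in S$. Then $q_T=q_n$.
\begin{itemize}
\item If $n\notin S$, the requirement is $|\md_T-q_n|<\frac12$. It says that $q_n\notin\frac12+\Z$ and that $\md_T$ is the integer nearest to $q_n$.
\item If $n\in S$, the requirement is that $\md_T$ and $\md_{T\cup E_n}$ lie in $[q_n-\frac12,\,q_n+\frac12]$ and that $\md_{T\cup E_n}=\md_T+1$. It says that $q_n\in\frac12+\Z$, that $\md_T=q_n-\frac12$ and that $\md_{T\cup E_n}=q_n+\frac12$.
\end{itemize}
So the only set that can contribute to (\ref{index}) is
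$$
S=\{n\in\sep:\ q_n\in\tfrac12+\Z\}.
$$
For this $S$, condition (b) prescribes, at each separating node of $Y$, an integer value for the degree of one of the two tails.

Finally, every multidegree of total degree $d$ on $X^2$ has exactly one lift under $\alpha$ with these tail degrees. Indeed, restore the contracted edges one at a time. At each step a vertex splits in two, and there is exactly one way to split its degree into two integers so that the new tail has the prescribed degree. The degrees of the earlier tails do not change. Hence $\alpha$ is a bijection from (\ref{index}) to $B_d(X^2)$.
\end{proof}
\end{nota}

\begin{nota}{\it Balanced representatives.}
The next lemma is known; see \cite[Prop.~4.1]{cap94} and \cite[Prop.~4.12]{cner}. For the first part we maximize a quadratic function on a lattice. This is the idea behind the Voronoi decompositions of \cite{OS}, and it is also used for chip-firing in \cite{BS}. The argument for the second part is the usual one, as in \cite[Lemma~3.4]{cner}.

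\begin{lemma}
\label{rep}
On any stable curve $X$ the following hold.
\begin{enumerate}
\item Each class in $\Delta^d_X$ contains a balanced multidegree.
\item A strictly balanced multidegree is the only balanced one in its class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\md$ have total degree $d$. For $D=\sum a_iC_i$ with $a_i\in\Z$, set
$$
F(D):=\sum_i a_i(\md_{C_i}-q_{C_i})+\tfrac12\,D\cdot D.
$$
Adding a constant to all the $a_i$ does not change $F$. As $X$ is connected, the form (\ref{pairing}) is negative definite modulo constants. So $F$ attains its maximum at some $D$. Put $\md'=\md+\mdeg D$. For every subcurve $Z$ and both signs,
$$
0\geq F(D\pm Z)-F(D)=\pm(\md'_Z-q_Z)-\frac{\delta_Z}{2}.
$$
Thus $\md'$ is balanced.

(2) Let $\md$ be strictly balanced and let $\md'=\md+\mdeg D\neq\md$. The coefficients of $D$ are not all equal, so the components with the smallest coefficient form a proper subcurve $Z$. By (\ref{pairing}), each node of $Z\cap Z^c$ contributes at least $1$ to $D\cdot Z$, and the other nodes contribute $0$. Hence $\md'_Z\geq\md_Z+\delta_Z>q_Z+\delta_Z/2$, and $\md'$ is not balanced.
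\end{proof}
\end{nota}

\begin{nota}{\it The criterion.}
We can now compare the two numbers of components.

\begin{thm}[Caporaso]
\label{main}
For every stable curve $X$ and every integer $d$, the compactified Jacobian $\PXb$ is of N\'eron type if and only if $X$ is weakly $d$-general.
\end{thm}

\begin{proof}
A separating edge lies in every spanning tree, so contracting it does not change the number of spanning trees. By Fact~\ref{ner}, $N^d_X$ thus has $\#\Delta^d_X=\#\Delta^d_{X^2}$ components. By Proposition~\ref{count}, $\PXb$ has $\#B_d(X^2)$ components. The map
$$
B_d(X^2)\longrightarrow\Delta^d_{X^2},\qquad \md\longmapsto[\md],
$$
is injective by Lemma~\ref{rep}(2). So $\PXb$ is of N\'eron type if and only if this map is surjective.

If $X^2$ is $d$-general, the map is surjective by Lemma~\ref{rep}(1). Otherwise $X^2$ carries a multidegree that is balanced but not strictly balanced, and by Lemma~\ref{rep}(2) its class is not in the image.
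\end{proof}
\end{nota}

\begin{nota}{\it The map to the N\'eron model.}
We close with the geometric forms of the criterion. Their equivalence with the numerical one is the content of \cite[Prop.~1.6]{Ntype}, and it too can be checked without orbit closures.

Let $f$ be a regular smoothing of $X$, and let $P^d_f\to B$ be the smooth locus of its relative compactified degree-$d$ Jacobian. We recall some standard properties, none of which was used above. The scheme $P^d_f$ is separated, and it coincides with $N^d_f$ away from the special fiber. Its special fiber is the smooth locus of $\PXb$, which is the union of the strata with $S\subset\sep$ \cite[Thm.~B(ii)]{CMKV}. The relative generalized Jacobian $\Pic^{\underline 0}_f$ acts on $P^d_f$ and on $N^d_f$ by tensor product, and each component of either special fiber is a torsor under $\Pic^{\underline 0}X$. By the N\'eron mapping property, the identity of the generic fiber extends to a morphism $\chi_f:P^d_f\to N^d_f$.

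\begin{cor}
For any regular smoothing $f$ of $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is weakly $d$-general.
\item $\chi_f$ is an isomorphism.
\item $N^d_X$ is isomorphic to a dense open subset of $\PXb$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $\chi_f$ is equivariant on the generic fiber. Since $\Pic^{\underline 0}_f\times_BP^d_f$ is smooth over $B$ and $N^d_f$ is separated, it is equivariant everywhere. It therefore sends each component of the special fiber bijectively onto a component of $N^d_X$. So $\chi_f$ is separated, birational and quasi-finite, with normal target, and by Zariski's Main Theorem it is an open immersion.

If (1) holds, the two special fibers have equally many components by Theorem~\ref{main}. Then $\chi_f$ is onto, which gives (2). Next, (2) implies (3) because the smooth locus of the reduced scheme $\PXb$ is dense. Finally, (3) forces the numbers of components to agree, so it implies (1) by Theorem~\ref{main}.
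\end{proof}
\end{nota}

\end{document}
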